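\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Mappings of asymptotically nonexpansive type\\ in reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a negative answer to the fixed point problem for Kirk's mappings of
asymptotically nonexpansive type in reflexive spaces with normal structure. In one
such space we construct a uniformly continuous fixed-point-free selfmapping of a
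bounded closed convex set with $\|T^nx-T^ny\|\le\|x-y\|+\eps_n$ and $\eps_n\to0$. For
pointwise asymptotically nonexpansive mappings there are counterexamples even in
renormings of Hilbert space. They show that the hypothesis $\eps_0(X)<1$ in Kirk's
theorem of 1974 is optimal. The constructions rest on orbits which are metastable but
do not converge.
\end{abstract}

\section{Introduction}

In this paper we show that reflexivity, even together with normal structure, does not
yield fixed points of mappings of asymptotically nonexpansive type. We do so for both
of the commonly studied subclasses: mappings which are asymptotically nonexpansive in
the intermediate sense (Theorem \ref{thm-intermediate}) and pointwise asymptotically
nonexpansive mappings (Theorem \ref{thm-pointwise}). Together with a positive result
(Theorem \ref{thm-positive}), the second example determines the optimal constants in
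two fixed point theorems for Kirk's class (Corollaries \ref{cor-kirk} and
\ref{cor-stability}).

Goebel and Kirk \cite{GK72} called a selfmapping $T$ of a subset $C$ of a Banach space
asymptotically nonexpansive if the Lipschitz constant of $T^n$ is at most $1+k_n$,
where $k_n\to0$. They proved a fixed point theorem for these mappings in uniformly
convex spaces. Two years later Kirk \cite{Kirk74} passed to the mappings of
\emph{asymptotically nonexpansive type}, which are required to satisfy
\[
\limsup_{n\to\infty}\ \sup_{y\in C}\big(\|T^nx-T^ny\|-\|x-y\|\big)\le0
\qquad\text{for every }x\in C.
\]
His theorem applies to spaces whose characteristic of convexity is less than $1$. Fixed
points were later obtained in nearly uniformly convex spaces \cite{Xu91}, under the
uniform Opial condition \cite{LTX95}, and under uniform normal structure
\cite{KimXu00,LiSims02}. For recent work, which also weakens the continuity
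assumptions, see \cite{DBL22,BS26}.

For nonexpansive mappings no uniformity is needed: reflexivity and normal structure
suffice \cite{Kirk65}. Whether they suffice for Kirk's class has been a long-standing
question (see \cite{LiSims02}, and \cite{DBL22,Wis12} for its variants). The question
has recently gained in interest through the following result.

\begin{theorem}[OpenAI \cite{OAI26}]\label{thm-oai}
Every nonexpansive selfmapping of a nonempty bounded closed convex subset of a
reflexive Banach space has a fixed point.
\end{theorem}

On the negative side, fixed-point-free asymptotically nonexpansive mappings exist in
every space containing $c_0$ \cite{DLT00}. Further examples are given in \cite{BS26};
these either are discontinuous or require a copy of $c_0$ or $\ell_1$. Tingley's
example in Hilbert space \cite{Tin86} satisfies only the weaker condition in which the
supremum over $y$ is omitted. We know of no earlier continuous counterexample for
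Kirk's class in a reflexive space.

Our method has parallels with the two tools which Kohlenbach and Leu\c stean \cite{KL10} apply
to asymptotically nonexpansive mappings in uniformly convex hyperbolic spaces. The
first, going back to \cite{GK72}, is to minimize the asymptotic radius of an orbit by
intersecting a decreasing family of convex sets. Without uniform convexity this
argument does not produce a fixed point, but it tells us what a counterexample must
contain: an orbit which is asymptotically no wider than its own radius. The second is
to replace convergence by metastability in the sense of Tao \cite{Tao07}, that is, by
stability on finite windows $[n,n+g(n)]$. Here such windows play the opposite role. For a
single function $g$, stability on all late windows is much weaker than convergence.
Nevertheless, for $g(n)=n$ it is enough to make $T^n$ behave like a retraction which
has forgotten all early information about its argument (Proposition \ref{prop-clock}).
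Errors committed by the first iterates then disappear from the later ones, and this
leaves room to make the space reflexive.

\section{Classes of mappings and spaces -- definitions and properties}

All Banach spaces are real, and $B_X$ is the closed unit ball of $X$. Let $(C,d)$ be a
bounded metric space and $T:C\to C$. For $n\ge1$ and $x\in C$ put
\[
\Delta_n(x):=\sup_{y\in C}\big(d(T^nx,T^ny)-d(x,y)\big)\ge0 .
\]
The mapping $T$ is
\begin{itemize}
\item of \emph{asymptotically nonexpansive type} \cite{Kirk74} if $\Delta_n(x)\to0$
for each $x\in C$;
\item \emph{asymptotically nonexpansive in the intermediate sense} \cite{BKR93} if it
is continuous and $\Delta_n\to0$ uniformly on $C$;
\item \emph{pointwise asymptotically nonexpansive} \cite{KirkXu08} if there are
$k_n(x)\in[0,\infty)$ with $k_n(x)\to0$ for each $x$ and
\[
d(T^nx,T^ny)\le(1+k_n(x))\,d(x,y)\qquad(x,y\in C,\ n\ge1).
\]
\end{itemize}
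Mappings in the second or third class are continuous and belong to the first. A Banach
space has the \emph{fixed point property} (FPP) for a class of mappings if every
selfmapping in this class of a nonempty bounded closed convex subset has a fixed point.
The \emph{weak} FPP refers to weakly compact convex subsets.

A space $X$ has \emph{normal structure} if every bounded convex set $D$ with more than
one point contains a point $c$ with $\sup_{z\in D}\|c-z\|<\diam D$. It is
\emph{uniformly convex in every direction} (UCED) if, for every $z\ne0$, the conditions
$x_n,y_n\in B_X$, $\|x_n+y_n\|\to2$ and $x_n-y_n=t_nz$ imply $t_n\to0$. The
\emph{characteristic of convexity} $\eps_0(X)$ is the supremum of
$\limsup_n\|x_n-y_n\|$ over all sequences in $B_X$ with $\|x_n+y_n\|\to2$. Finally,
$X$ has the \emph{generalized Gossez--Lami Dozo property} (GGLD) \cite{JM92} if
\[
\limsup_{n}\limsup_{m}\|x_n-x_m\|>1
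\]
for every weakly null sequence with $\|x_n\|\to1$.

The next three lemmas are known. We include their short proofs.

\begin{lemma}[Zizler \cite{Ziz71}]\label{lem-zizler}
Let $J:X\to\ell_2$ be a bounded injective operator. The equivalent norm
$|x|:=(\|x\|^2+\|Jx\|_2^2)^{1/2}$ is UCED and has normal structure.
\end{lemma}
\begin{proof}
By convexity of $\|\cdot\|^2$ and the parallelogram law,
\[
\Big|\frac{x+y}2\Big|^2\le\frac{|x|^2+|y|^2}2-\frac{\|J(x-y)\|_2^2}4 .
\]
This gives UCED. Applied to $x=a-z$ and $y=b-z$, with $a\neq b$ and $z$ in a bounded
convex set $D$, it shows that $\sup_{z\in D}|\frac{a+b}2-z|<\diam D$.
\end{proof}

For $1<p<\infty$, Bynum's space $\ell_{p,\infty}$ is $\ell_p$ with the norm
$\|x\|_{p,\infty}:=\max\{\|x^+\|_p,\|x^-\|_p\}$. Thus
\begin{equation}\label{eq-bynum}
\|x\|_{p,\infty}\le\|x\|_p\le2^{1/p}\|x\|_{p,\infty}.
\end{equation}
Let $(e_n)_{n\ge0}$ be the unit vectors and $B_p^+:=\{x\ge0:\|x\|_p\le1\}$. For
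$x,y\in B_p^+$ we have $(x-y)^+\le x$ and $(x-y)^-\le y$. Hence $B_p^+$ has diameter at
most $1$ in $\ell_{p,\infty}$.

\begin{lemma}[Bynum \cite{Byn72}]\label{lem-bynum}
$\eps_0(\ell_{p,\infty})=1$.
\end{lemma}
\begin{proof}
Let $x_n,y_n$ lie in the unit ball, with $\|x_n+y_n\|_{p,\infty}\to2$. After passing to
a subsequence and changing signs, $\|(x_n+y_n)^+\|_p\to2$. Then
$\|x_n^++y_n^+\|_p\to2$, so $\|x_n^+-y_n^+\|_p\to0$ by uniform convexity of $\ell_p$.
Since $x_n^-,y_n^-\in B_p^+$, we get $\limsup_n\|x_n-y_n\|_{p,\infty}\le1$. The pair
$e_0$, $e_0-e_1$ gives equality.
\end{proof}

\begin{lemma}[Davis, Figiel, Johnson, Pe\l czy\'nski \cite{DFJP74}]\label{lem-dfjp}
Let $W\subseteq B_Y$ be a relatively weakly compact subset of a Banach space $Y$. There
is a linear subspace $Z\subseteq Y$ with a norm $\|\cdot\|_Z$ such that $Z$ is a
reflexive Banach space and $W\subseteq B_Z\subseteq B_Y$.
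\end{lemma}
\begin{proof}
The closed absolutely convex hull of $W$ is weakly compact by Krein's theorem. By
\cite[Lemma 1]{DFJP74} it is contained in the unit ball $B$ of a reflexive space $Z$
which is continuously included in $Y$. Choose $c>0$ with $cB\subseteq B_Y$, and take
the closed absolutely convex hull in $Z$ of $W\cup cB$ as the new unit ball.
\end{proof}

\section{Main results}

We recall the two positive results against which our examples should be measured.

\begin{theorem}[Kirk \cite{Kirk74}]\label{thm-kirk}
If $\eps_0(X)<1$, then $X$ has the FPP for continuous mappings of asymptotically
nonexpansive type.
\end{theorem}

\begin{theorem}[Wi\'snicki \cite{Wis12}]\label{thm-wis}
If every Banach space finitely representable in $X$ has the FPP for nonexpansive
mappings, then $X$ has the FPP for mappings which are asymptotically nonexpansive in
the intermediate sense.
\end{theorem}

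By Theorem \ref{thm-oai}, the hypothesis of Theorem \ref{thm-wis} holds in every
superreflexive space. Our first main result shows that the conclusion fails in
reflexive spaces.

\begin{theorem}\label{thm-intermediate}
There exist a separable reflexive Banach space $X$ which is UCED and has normal
structure, a nonempty bounded closed convex set $C\subseteq X$, a uniformly continuous
mapping $T:C\to C$ and a sequence $\eps_n\to0$ such that
\begin{enumerate}
\item[(i)] $\|T^nx-T^ny\|\le\|x-y\|+\eps_n$ for all $x,y\in C$ and $n\ge1$;
\item[(ii)] $\|T^ix-T^jx\|\le\eps_n$ for all $x\in C$, $n\ge1$ and $i,j\in[n,2n]$;
\item[(iii)] $T$ has no fixed point.
\end{enumerate}
\end{theorem}

The proof occupies the last three sections. Thus Theorem \ref{thm-oai} does not survive
an additive error which tends to zero uniformly along the iterates. By (ii), this
remains so if $T$ is assumed to be uniformly asymptotically regular.

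\begin{remark}
By (i), we have $\|T^nx-T^ny\|\le(1+\sqrt{\eps_n})\|x-y\|$ whenever
$\|x-y\|\ge\sqrt{\eps_n}$. So the condition of Goebel and Kirk holds outside a
shrinking neighbourhood of the diagonal. We do not obtain it for all pairs. Whether
every reflexive space has the FPP for asymptotically nonexpansive mappings in the
original sense of \cite{GK72} is not decided here.
\end{remark}

Our second main result concerns constants which depend on the point. In this case even
superreflexivity is of no help.

\begin{theorem}\label{thm-pointwise}
\begin{enumerate}
\item[(i)] For $1<p<\infty$, the subset $B_p^+$ of $\ell_{p,\infty}$ has a pointwise
asymptotically nonexpansive selfmapping without fixed points.
\item[(ii)] Every Banach space $X$ without the Schur property has an equivalent norm
which fails the weak FPP for pointwise asymptotically nonexpansive mappings. If $X$ is
separable, this norm can be chosen to be UCED and to have normal structure.
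\end{enumerate}
\end{theorem}

In particular, the question about normal structure has a negative answer for Kirk's
class in a space isomorphic to $\ell_2$. To see that the examples are sharp we need the
following counterpart. It is a variation on the minimal set argument of Xu \cite{Xu91},
and we claim no novelty for its method.

\begin{theorem}\label{thm-positive}
A Banach space with GGLD has the weak FPP for continuous mappings of asymptotically
nonexpansive type.
\end{theorem}

Theorems \ref{thm-pointwise} and \ref{thm-positive} are proved in Section
\ref{sec-pointwise}. They have the following consequences.

\begin{corollary}\label{cor-kirk}
The hypothesis $\eps_0(X)<1$ in Theorem \ref{thm-kirk} cannot be replaced by
$\eps_0(X)\le1$.
\end{corollary}
\begin{proof}
Combine Lemma \ref{lem-bynum} with Theorem \ref{thm-pointwise}(i).
\end{proof}

The hypothesis $\eps_0(X)<1$ is therefore optimal also in the extension of Kirk's
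theorem by Barroso and da Silva \cite{BS26}.

\begin{corollary}\label{cor-stability}
Let $1<p<\infty$. Every space at Banach--Mazur distance less than $2^{1/p}$ from
$\ell_p$ has the FPP for continuous mappings of asymptotically nonexpansive type. Some
space at distance $2^{1/p}$ does not.
\end{corollary}
\begin{proof}
Suppose that $|x|\le\|x\|_p\le\beta|x|$ with $\beta<2^{1/p}$, and let $(x_n)$ be weakly
null with $|x_n|\to1$. Then
\[
\limsup_m\|x_n-x_m\|_p^p=\|x_n\|_p^p+\limsup_m\|x_m\|_p^p\ge|x_n|^p+1 .
\]
So $\limsup_n\limsup_m|x_n-x_m|\ge2^{1/p}/\beta>1$, and Theorem \ref{thm-positive}
applies. For the second assertion use \eqref{eq-bynum} and Theorem
\ref{thm-pointwise}(i).
\end{proof}

\begin{corollary}
A Banach space has the weak FPP for continuous mappings of asymptotically nonexpansive
type in every equivalent norm if and only if it has the Schur property.
\end{corollary}
\begin{proof}
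A Schur space has GGLD vacuously, in every equivalent norm. The converse is Theorem
\ref{thm-pointwise}(ii).
\end{proof}

\section{Proofs of Theorems \ref{thm-positive} and \ref{thm-pointwise}}
\label{sec-pointwise}

\noindent\emph{Proof of Theorem \ref{thm-positive}.}
Let $C$ be nonempty, weakly compact and convex, and let $T:C\to C$ be continuous and of
asymptotically nonexpansive type. Write $\omega(x)$ for the set of weak cluster points
of $(T^nx)$. Consider the nonempty closed convex sets $K\subseteq C$ such that
$\omega(x)\subseteq K$ for all $x\in K$. By weak compactness, the intersection of a
chain of such sets is another one. So there is a minimal such set $K$.

Fix $y\in K$ and put $r(z):=\limsup_n\|T^ny-z\|$. This function is convex and
continuous, and
\begin{equation}\label{eq-radius}
r(T^mz)\le r(z)+\Delta_m(z)\qquad(z\in C,\ m\ge1).
\end{equation}
By weak lower semicontinuity, $r(w)\le r(z)$ for $w\in\omega(z)$. Hence every nonempty
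sublevel set of $r$ in $K$ belongs to our family. By minimality, $r$ has a constant
value $\rho$ on $K$.

\smallskip\noindent\textbf{Case 1.} $\rho=0$. Then $T^ny\to y$, so $Ty=y$ by
continuity.

\smallskip\noindent\textbf{Case 2.} $\rho>0$. The set $\omega(y)\subseteq K$ lies in
the closed span of an orbit, so it has a norm dense sequence $(z_i)_{i\ge1}$. Put
$z:=\sum_i2^{-i}z_i\in K$, and choose a subsequence $u_k=T^{n_k}y$ with
$\|u_k-z\|\to\rho$. For each $i$ we can write $z=2^{-i}z_i+(1-2^{-i})z'$ with
$z'\in K$. Since $r(z_i)=r(z')=\rho$, the triangle inequality forces
$\|u_k-z_i\|\to\rho$. Thus $\|u_k-w\|\to\rho$ for every $w\in\omega(y)$.

Passing to a further subsequence, we may assume that $(u_k)$ converges weakly to some
$w\in\omega(y)$. By \eqref{eq-radius},
\[
\limsup_k\limsup_l\|u_k-u_l\|\le\limsup_kr(T^{n_k}y)\le r(y)=\rho .
\]
The sequence $(u_k-w)/\rho$ contradicts GGLD, so this case does not occur.\qed

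\medskip

Case 2 describes the only possible obstruction: a sequence whose asymptotic diameter
does not exceed its asymptotic distance from the points of $K$. We now show that a
\emph{curve} with this property can be turned into a fixed-point-free mapping. Pushing
a set along a closed ray is a device of Klee \cite{Klee55}; compare also \cite{Tin86}.
The additional point here is that the speed decays, so that orbits with nearby starting
times merge.

\begin{proposition}\label{prop-ray}
Let $(C,d)$ be a bounded metric space, and let $\gamma:[0,\infty)\to C$ be Lipschitz,
and bi-Lipschitz on each bounded interval. Assume that for some $\rho>0$,
\begin{equation}\label{eq-ray}
\lim_{s\to\infty}\diam\gamma([s,\infty))\le\rho\le\liminf_{t\to\infty}d(x,\gamma(t))
\qquad\text{for all }x\in C.
\end{equation}
Then $C$ has a pointwise asymptotically nonexpansive selfmapping without fixed points.
\end{proposition}
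\begin{proof}
Choose a nondecreasing function $\psi$ such that $\psi(t)\ge(1+t)^2$ and
$\psi(t)\,d(\gamma(s),\gamma(t))\ge t-s$ for $0\le s\le t$. Define
\[
a(y):=\max\Big\{0,\ \sup_{t\ge0}\big(t-\psi(t)\,d(y,\gamma(t))\big)\Big\}.
\]
Then $a(\gamma(s))=s$ for all $s\ge0$.

Fix $x\in C$. By \eqref{eq-ray} there is $t_0$ such that the terms with $t\ge t_0$ are
negative for all $y$ with $d(x,y)\le\rho/4$. Hence $a$ is finite and
$\psi(t_0)$-Lipschitz on this ball. Moreover, for $A\ge0$,
\begin{equation}\label{eq-large}
a(y)>A\quad\Longrightarrow\quad d(y,\gamma(t))<\frac1{1+A}\ \text{ for some }t>A.
\end{equation}

Put $Ty:=\gamma(\log(1+e^{a(y)}))$. Since $a(Ty)>a(y)$, there is no fixed point. By
induction,
\[
T^ny=\gamma\big(\log(n+e^{a(y)})\big)\qquad(n\ge1).
\]
Each $T^n$ is Lipschitz near $x$, and $C$ is bounded. So
\[
q_n(x):=\sup_{y\ne x}\frac{d(T^nx,T^ny)}{d(x,y)}
\]
is finite. It remains to show that $\limsup_nq_n(x)\le1$.

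Let $0<\eps<\rho/2$. Choose $A\ge\max\{a(x),1/\eps\}$ such that
$\diam\gamma([A,\infty))\le\rho+\eps$ and $d(x,\gamma(t))\ge\rho-\eps$ for $t\ge A$.
Let $n\ge e^A$ and $y\in C$.

If $a(y)>A$, then $d(x,y)\ge\rho-2\eps$ by \eqref{eq-large}, while
$d(T^nx,T^ny)\le\rho+\eps$.

If $a(y)\le A$, then $|a(x)-a(y)|\le c\,d(x,y)$ with $c:=\max\{\psi(t_0),4A/\rho\}$. If
$L$ is the Lipschitz constant of $\gamma$, it follows that
$d(T^nx,T^ny)\le Lc\,e^An^{-1}d(x,y)$.

Therefore $\limsup_nq_n(x)\le(\rho+\eps)/(\rho-2\eps)$, and we let $\eps\to0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-pointwise}.}
(i) Let $v$ be the polygonal curve with $v(n)=e_n$, and put
$\gamma(t):=v(t)/\|v(t)\|_p\in B_p^+$. Since $\|v(t)\|_p\ge1/2$, the curve $\gamma$ is
Lipschitz. It is bi-Lipschitz on bounded intervals because $v$ is, and
$v=\gamma/\|\gamma\|_1$. For $x\in B_p^+$ and $t\in[n,n+1]$,
\[
\|x-\gamma(t)\|_{p,\infty}\ge\|(\gamma(t)-x)^+\|_p\ge1-(x_n^p+x_{n+1}^p)^{1/p}.
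\]
As $\diam B_p^+\le1$, condition \eqref{eq-ray} holds with $\rho=1$.

(ii) Since $X$ is not a Schur space, it contains a normalized weakly null basic
sequence $(u_n)_{n\ge0}$. Extend its coefficient functionals to a bounded sequence
$(u_n^*)$ in $X^*$. As in the renormings which destroy normal structure \cite{vD82},
put
\[
\|x\|':=\max\Big\{\tfrac14\|x\|,\ \sup_n|u_n^*(x)|\Big\}.
\]
Let $\gamma$ be the polygonal curve with $\gamma(2n)=u_n$ and
$\gamma(2n+1)=u_n+u_{n+1}$. It is Lipschitz and injective. Being polygonal, it is
bi-Lipschitz on bounded intervals. Since $\gamma(t)\to0$ weakly, the closed convex hull
$C$ of its range is weakly compact by Krein's theorem.

We have $\|\gamma(t)\|\le2$ and $0\le u_n^*(\gamma(t))\le1$, so the range of $\gamma$
has $\|\cdot\|'$-diameter at most $1$. For each $t$ there is $n\ge t/2-1$ with
$u_n^*(\gamma(t))=1$, whereas $u_n^*(x)\to0$ for $x\in C$. Thus \eqref{eq-ray} holds
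for $\|\cdot\|'$ with $\rho=1$.

If $X$ is separable, let $(f_i)_{i\ge1}$ be norm-one functionals separating its points,
and put $Jx:=(2^{-i}f_i(x))_i\in\ell_2$. Then $\|J\gamma(t)\|_2\to0$. Hence
\eqref{eq-ray} remains true for the larger norm $(\|x\|'^2+\|Jx\|_2^2)^{1/2}$, to which
Lemma \ref{lem-zizler} applies.\qed

\section{A general construction of metastable orbits}

The mappings just constructed are not uniformly controlled: in Theorem
\ref{thm-pointwise}(i) this is ruled out by Theorems \ref{thm-oai} and \ref{thm-wis}.
For a uniform estimate we replace the ray by a decreasing family of nonexpansive
retracts with empty intersection. The next result converts such a family into the
iterates of a single mapping. Put
\[
\tau_0:=0,\qquad\tau_n:=\tau_{n-1}+\frac1{(n+1)\log(n+1)}\quad(n\ge1),
\]
so that $\tau_n\to\infty$.

\begin{proposition}\label{prop-clock}
Let $(M,d)$ be a bounded metric space and $L>0$. Let $(R_t)_{t\ge0}$ be nonexpansive
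selfmappings of $M$ without a common fixed point such that, for $s\le t$ and $x\in M$,
\[
R_sR_t=R_tR_s=R_t\qquad\text{and}\qquad d(R_sx,R_tx)\le L(t-s).
\]
Then there is a uniformly continuous $S:M\to M$ without fixed points such that, for all
$n\ge1$ and $x\in M$,
\begin{enumerate}
\item[(i)] $S^jx\in\bigcup_{t\ge\tau_{n-1}}R_t(M)$ for all $j\ge n$;
\item[(ii)] $d(S^jx,R_{\tau_n}x)\le2L/\log(n+1)$ for all $j\in[n,2n]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\lambda:[0,\infty)\to(0,\infty)$ be affine on each interval $[\tau_n,\tau_{n+1}]$,
with
\[
\lambda(0):=\max\{L,\diam M\},\qquad\lambda(\tau_n):=L(\tau_n-\tau_{n-1})\quad(n\ge1).
\]
It is continuous and strictly decreasing, with limit $0$. Put
\[
m(x,s):=\max_{0\le r\le s}d(R_rx,x).
\]
This function is continuous and nondecreasing in $s$, and $2$-Lipschitz in $x$. We have
$m(x,0)\le\lambda(0)$. Also $m(x,s)>0$ for large $s$, since $x$ is not a common fixed
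point. So there is a unique $\sigma(x)\ge0$ with
$m(x,\sigma(x))=\lambda(\sigma(x))$, and
\begin{equation}\label{eq-sigma}
\sigma(x)\ge s\iff m(x,s)\le\lambda(s).
\end{equation}
Define $Sx:=R_{\sigma(x)}x$. Then
\begin{equation}\label{eq-step}
d(Sx,x)\le\lambda(\sigma(x)).
\end{equation}

For $r\le\sigma(x)$ we have $R_rSx=Sx$, and for $r\ge\sigma(x)$ we have $R_rSx=R_rx$.
Consequently
\[
m(Sx,s)\le L\max\{s-\sigma(x),0\}.
\]
Taking $s=\sigma(x)$ gives $\sigma(Sx)>\sigma(x)$, so $S$ has no fixed point. If
$\sigma(x)\ge\tau_n$, then taking $s=\tau_{n+1}$ gives
$m(Sx,\tau_{n+1})\le\lambda(\tau_{n+1})$, so $\sigma(Sx)\ge\tau_{n+1}$ by
\eqref{eq-sigma}. By induction,
\begin{equation}\label{eq-orbit}
\sigma(S^nx)\ge\tau_n\quad(n\ge0),\qquad
S^jx=R_{\sigma(S^{j-1}x)}\,x\quad(j\ge1).
\end{equation}
This proves (i).

For (ii), let $i\le n$ be the least index with $\sigma(S^ix)\ge\tau_n$, and put
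$y:=S^ix$. By \eqref{eq-orbit}, either $y=x$ or $y=R_sx$ with $s<\tau_n$. In both cases
$R_{\tau_n}y=R_{\tau_n}x$, so \eqref{eq-sigma} gives
\[
d(y,R_{\tau_n}x)\le m(y,\tau_n)\le\lambda(\tau_n).
\]
By \eqref{eq-step}, each subsequent step of the orbit has length at most
$\lambda(\tau_n)$. For $j\in[n,2n]$ we obtain
\[
d(S^jx,R_{\tau_n}x)\le(2n+1)\lambda(\tau_n)\le\frac{2L}{\log(n+1)} .
\]

It remains to prove uniform continuity. Given $\eps>0$, choose $A$ with
$\lambda(A)\le\eps$. Choose $c>0$ such that $\lambda(s)-\lambda(t)\ge c(t-s)$ for
$0\le s\le t\le A+1$. Let $2d(x,y)<c$ and, say, $\sigma(x)\le\sigma(y)$.

If $\sigma(x)\ge A$, then $d(Sx,Sy)\le d(x,y)+2\eps$ by \eqref{eq-step}. Otherwise put
$t:=\min\{\sigma(y),A+1\}$. Then
\[
\lambda(t)\ge m(y,t)\ge m(x,\sigma(x))-2d(x,y)=\lambda(\sigma(x))-2d(x,y).
\]
Hence $t-\sigma(x)\le2d(x,y)/c<1$. This forces $t=\sigma(y)$, and so
$d(Sx,Sy)\le(1+2L/c)\,d(x,y)$.
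\end{proof}

\section{Some technical lemmas}

We first construct retractions as in Proposition \ref{prop-clock} in $L^1$. They encode
the value of a function by the probability of an event, which is the mechanism of
Alspach's example \cite{Als81}.

Take a Poisson point process on $\R\times[-1,1]$ with intensity $\frac12\,dt\,du$, on a
probability space whose $\sigma$-algebra it generates. The space $L^1$ is then
separable. We call the two coordinates of a point its \emph{time} and its \emph{mark}.
Let $\F_t$ be the $\sigma$-algebra generated by the points with time greater than $t$,
and write $\E_t:=\E(\,\cdot\mid\F_t)$. The $\F_t$ decrease, and their intersection is
trivial by Kolmogorov's zero--one law. By reverse martingale convergence,
\begin{equation}\label{eq-tail}
\lim_{t\to\infty}\|\E_th-\E h\|_1=0\qquad(h\in L^1).
\end{equation}

Let $U_t$ be the mark of the last point with time at most $t$. It is uniformly
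distributed on $[-1,1]$ and independent of $\F_t$. Put
\[
M:=\{f\in L^1:|f|\le1,\ \E f=0\},\qquad R_tf:=\sgn(\E_tf-U_t)\quad(f\in M,\ t\ge0).
\]
The set $M$ is convex. It is weakly compact in $L^2$, and hence in $L^1$. Note that
$|R_tf|=1$ almost surely.

\begin{lemma}\label{lem-poisson}
Each $R_t$ maps $M$ into $M$. For $f,g\in M$, $0\le s\le t$ and $\xi\in L^\infty$:
\begin{enumerate}
\item[(i)] $\|R_tf-R_tg\|_1=\|\E_t(f-g)\|_1$;
\item[(ii)] $R_sR_t=R_tR_s=R_t$;
\item[(iii)] $\|R_sf-R_tf\|_1\le4(t-s)$;
\item[(iv)] $\sup_{h\in M}|\E(\xi R_th)|\to0$ as $t\to\infty$.
\end{enumerate}
The mappings $R_t$ have no common fixed point.
\end{lemma}
\begin{proof}
If $\alpha,\beta$ are $\F_t$-measurable with values in $[-1,1]$, then integrating over
$U_t$ gives
\begin{equation}\label{eq-threshold}
\E_t\sgn(\alpha-U_t)=\alpha,\qquad
\E_t|\sgn(\alpha-U_t)-\sgn(\beta-U_t)|=|\alpha-\beta|.
\end{equation}
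Thus $\E_tR_tf=\E_tf$, so $R_tf\in M$, and (i) holds. Also
$\E_tR_sf=\E_t\E_sR_sf=\E_tf$, whence $R_tR_s=R_t$.

Let $s<t$, and let $A\in\F_s$ be the event that no point has its time in $(s,t]$. Then
$\Pb(A)=e^{s-t}$, and $U_s=U_t$ on $A$. The function $1_{A^c}R_tf$ is
$\F_s$-measurable, while $R_tf=\sgn(\E_tf-U_s)$ on $A$. Therefore
\begin{equation}\label{eq-cond}
\E_sR_tf=R_tf\ \text{ on }A^c,\qquad\E_sR_tf=\E_tf\ \text{ on }A.
\end{equation}
On $A^c$ we get $R_sR_tf=\sgn(R_tf-U_s)=R_tf$, because $|U_s|<1=|R_tf|$ almost surely.
On $A$ we get $R_sR_tf=\sgn(\E_tf-U_t)=R_tf$. This proves (ii).

The traces of $\F_s$ and $\F_t$ on $A$ coincide. So there is an $\F_t$-measurable
$\alpha$ with $|\alpha|\le1$ and $\E_sf=\alpha$ on $A$. Then
\[
\|\E_tf-\alpha\|_1\le\|\E_sf-\alpha\|_1\le2\Pb(A^c),
\]
and $R_sf=\sgn(\alpha-U_t)$ on $A$. By \eqref{eq-threshold},
\[
\|R_sf-R_tf\|_1\le2\Pb(A^c)+\|\alpha-\E_tf\|_1\le4\Pb(A^c)\le4(t-s),
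\]
which is (iii).

By \eqref{eq-cond}, $\|R_th-\E_sR_th\|_1\le2e^{s-t}$ for $h\in M$. Since $R_th$ has
mean zero and modulus one,
\[
|\E(\xi R_th)|\le\|\E_s\xi-\E\xi\|_1+2\|\xi\|_\infty e^{s-t}.
\]
Letting first $t$ and then $s$ tend to infinity, we obtain (iv) from \eqref{eq-tail}.

Finally, a common fixed point would be zero by (iv), and would also have modulus one.
\end{proof}

We now transfer $M$ to a reflexive space by a nonlinear mapping. The transfer is done
by interpolating a weakly compact set of difference quotients, an idea related to
Kalton's embeddings of stable metric spaces \cite{Kal07}. For $n\ge1$ put
\[
M_n:=\bigcup_{t\ge n}R_t(M).
\]

\begin{lemma}\label{lem-lift}
There exist a separable reflexive space $X$ which is UCED and has normal structure, a
bounded closed convex set $C\subseteq X$, uniformly continuous mappings
$\Lambda:M\to C$ and $P:C\to M$, and a sequence $\eta_n\to0$ such that
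\begin{enumerate}
\item[(i)] $P\Lambda f=f$ for all $f\in M$;
\item[(ii)] $\|\Lambda f-\Lambda g\|\le\|f-g\|_1+\eta_n$ for all $n\ge1$ and
$f,g\in M_n$;
\item[(iii)] $\|\E_k(Px-Py)\|_1\le\|x-y\|+2\cdot4^{-k}$ for all $k\ge1$ and $x,y\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1. The mapping $\Lambda$.}
For integers $k\ge1$ let
\[
Q_k:=\{\xi\in L^\infty:\|\xi\|_\infty\le1,\ \xi=\E_k\xi\}\ \cup\
\{\xi\in L^\infty:\|\xi\|_\infty\le2^{-k}\}.
\]
With the weak$^*$ topology this is a compact metrizable space. For $h\in L^1$,
\begin{equation}\label{eq-Qk}
\sup_{\xi\in Q_k}|\E(\xi h)|=\max\{\|\E_kh\|_1,\ 2^{-k}\|h\|_1\}\le\|h\|_1 .
\end{equation}
Let $Q$ be the disjoint union of the spaces $\{k\}\times Q_k$, and let $Y:=C_0(Q)$ with
the supremum norm. By dominated convergence, a bounded sequence in $Y$ which converges
pointwise to an element of $Y$ converges weakly.

Put $\theta_k(r):=\sgn(r)\max\{|r|-4^{-k},0\}$. This function is $1$-Lipschitz,
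vanishes on $[-4^{-k},4^{-k}]$, and satisfies $|\theta_k(r)-r|\le4^{-k}$. For $f\in M$
define
\[
(\Lambda f)(k,\xi):=\theta_k\big(\E(\xi f)\big).
\]
By \eqref{eq-tail} and \eqref{eq-Qk}, we have $\Lambda f\in Y$, $\Lambda0=0$ and
\begin{equation}\label{eq-LipY}
\|\Lambda f-\Lambda g\|_Y\le\|f-g\|_1 .
\end{equation}
If $f_i\to f$ weakly in $M$, then $\Lambda f_i\to\Lambda f$ pointwise, hence weakly. By
the Eberlein--\v Smulian theorem, $\Lambda(M)$ is weakly compact. Lemma
\ref{lem-poisson}(iv) and the vanishing of $\theta_k$ near $0$ give the decisive
property:
\begin{equation}\label{eq-vanish}
\forall q\in Q\ \exists n\ \forall f\in M_n\quad(\Lambda f)(q)=0 .
\end{equation}

\smallskip\noindent\textbf{Step 2. The space $X$.}
Let $W:=\bigcup_{n\ge0}W_n$, where
\begin{align*}
W_0&:=\Big\{\frac{\Lambda f-\Lambda g}{2\|f-g\|_1^{1/2}}:f,g\in M,\ f\ne g\Big\},\\
W_n&:=\Big\{\frac{\Lambda f-\Lambda g}{\|f-g\|_1+1/n}:f,g\in M_n\Big\}\qquad(n\ge1).
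\end{align*}
By \eqref{eq-LipY} and $\diam M\le2$, we have $W\subseteq B_Y$.

We claim that $W$ is relatively weakly compact. Every sequence in $W$ has a subsequence
of one of the following three kinds.
\begin{itemize}
\item The denominators are bounded away from zero. Then there is a weakly convergent
further subsequence, because $\Lambda(M)$ is weakly compact.
\item The terms lie in $W_0$ and the denominators tend to zero. Then the terms tend to
zero in norm, by \eqref{eq-LipY}.
\item The terms lie in sets $W_{n_i}$ with $n_i\to\infty$. As the $M_n$ decrease,
\eqref{eq-vanish} shows that the terms tend to zero pointwise, hence weakly.
\end{itemize}
This proves the claim.

Let $Z$ be the reflexive space given by Lemma \ref{lem-dfjp}. Then
$\Lambda(M)\subseteq Z$, $\|\cdot\|_Y\le\|\cdot\|_Z$ on $Z$, and
\begin{align}
\|\Lambda f-\Lambda g\|_Z&\le2\|f-g\|_1^{1/2}&&(f,g\in M),\label{eq-holder}\\
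\|\Lambda f-\Lambda g\|_Z&\le\|f-g\|_1+1/n&&(f,g\in M_n).\label{eq-far}
\end{align}
Let $X$ be the closed linear span of $\Lambda(M)$ in $Z$, and let $C$ be the closed
convex hull of $\Lambda(M)$ in $X$. By \eqref{eq-holder}, $\Lambda$ is uniformly
continuous, $X$ is separable and $C$ is bounded.

Choose a dense sequence $(q_i)_{i\ge1}$ in $Q$, and put
$Jx:=(2^{-i}x(q_i))_i\in\ell_2$. This operator is bounded and injective on $X$. We give
$X$ the equivalent norm
\[
\|x\|:=\big(\|x\|_Z^2+\|Jx\|_2^2\big)^{1/2}.
\]
By Lemma \ref{lem-zizler} it is UCED and has normal structure. By \eqref{eq-vanish} and
$\|\Lambda f\|_Y\le1$,
\[
\eta_n:=\frac1n+2\sup_{f\in M_n}\|J\Lambda f\|_2\longrightarrow0 .
\]
Now (ii) follows from \eqref{eq-far}.

\smallskip\noindent\textbf{Step 3. The mapping $P$.}
Say that $f\in M$ \emph{represents} $x\in Y$ if
\[
|\E(\xi f)-x(k,\xi)|\le4^{-k}\qquad\text{for all }(k,\xi)\in Q.
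\]
Each $f\in M$ represents $\Lambda f$. The set of those $x\in Y$ which have a
representative is convex. It is closed in $Y$ because $M$ is weakly compact. Therefore
it contains $C$.

If $f$ and $g$ represent $x,y\in C$, then \eqref{eq-Qk} and $\|\cdot\|_Y\le\|\cdot\|$
give
\begin{equation}\label{eq-read}
\max\{\|\E_k(f-g)\|_1,\ 2^{-k}\|f-g\|_1\}\le\|x-y\|+2\cdot4^{-k}\qquad(k\ge1).
\end{equation}
In particular, $\|f-g\|_1\le2^k\|x-y\|+2^{1-k}$ for every $k$. So each $x\in C$ has
exactly one representative $Px$, and $P$ is uniformly continuous. Property (i) is
immediate, and (iii) is contained in \eqref{eq-read}.
\end{proof}

\section{Proof of Theorem \ref{thm-intermediate}}

By Lemma \ref{lem-poisson}, Proposition \ref{prop-clock} applies to $M$ and $(R_t)$
with the $L^1$ metric and $L=4$. Let $S:M\to M$ be the resulting mapping. Let
$X,C,\Lambda,P,(\eta_n)$ be as in Lemma \ref{lem-lift}, and define
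\[
T:=\Lambda SP:C\to C.
\]
This mapping is uniformly continuous. Since $P\Lambda$ is the identity of $M$, we have
$T^n=\Lambda S^nP$ for $n\ge1$. If $Tx=x$, then $SPx=Px$, which is impossible. This
proves (iii).

Let $n\ge1$ be so large that $k:=\lfloor\tau_{n-1}\rfloor\ge1$, and put
\[
\eps_n:=\frac{16}{\log(n+1)}+\eta_k+2\cdot4^{-k}.
\]
For the finitely many remaining $n$, put $\eps_n:=\diam C$; for these, (i) and (ii) are
trivial. Since $\tau_n\to\infty$, we have $\eps_n\to0$.

Let $x,y\in C$, $f:=Px$ and $g:=Py$. By Proposition \ref{prop-clock}(i), the points
$S^jf$ and $S^jg$ lie in $M_k$ for all $j\ge n$. Hence
\begin{align*}
\|T^nx-T^ny\|
&\le\|S^nf-S^ng\|_1+\eta_k
&&\text{by Lemma \ref{lem-lift}(ii)}\\
&\le\|R_{\tau_n}f-R_{\tau_n}g\|_1+\frac{16}{\log(n+1)}+\eta_k
&&\text{by Proposition \ref{prop-clock}(ii)}\\
&=\|\E_{\tau_n}(f-g)\|_1+\frac{16}{\log(n+1)}+\eta_k
&&\text{by Lemma \ref{lem-poisson}(i)}\\
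&\le\|\E_k(f-g)\|_1+\frac{16}{\log(n+1)}+\eta_k
&&\text{since }\F_{\tau_n}\subseteq\F_k\\
&\le\|x-y\|+\eps_n
&&\text{by Lemma \ref{lem-lift}(iii)}.
\end{align*}
This proves (i). Finally, for $i,j\in[n,2n]$, both $S^if$ and $S^jf$ are within
$8/\log(n+1)$ of $R_{\tau_n}f$. Thus
\[
\|T^ix-T^jx\|\le\|S^if-S^jf\|_1+\eta_k\le\eps_n,
\]
which is (ii).\qed

\begin{thebibliography}{99}

\bibitem{Als81} D.E. Alspach, A fixed point free nonexpansive map. Proc. Amer. Math.
Soc. 82 (1981), 423--424.

\bibitem{BS26} C.S. Barroso, C.S.R. da Silva, Fixed point results for mappings of
asymptotically H\"older nonexpansive type. arXiv:2605.30678 (2026).

\bibitem{BKR93} R.E. Bruck, T. Kuczumow, S. Reich, Convergence of iterates of
asymptotically nonexpansive mappings in Banach spaces with the uniform Opial property.
Colloq. Math. 65 (1993), 169--179.

\bibitem{Byn72} W.L. Bynum, A class of spaces lacking normal structure. Compositio
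Math. 25 (1972), 233--236.

\bibitem{DFJP74} W.J. Davis, T. Figiel, W.B. Johnson, A. Pe\l czy\'nski, Factoring
weakly compact operators. J. Funct. Anal. 17 (1974), 311--327.

\bibitem{DBL22} T. Dom\'{\i}nguez Benavides, P. Lorenzo, Fixed points for mappings of
asymptotically nonexpansive type. arXiv:2201.02802 (2022).

\bibitem{DLT00} P.N. Dowling, C.J. Lennard, B. Turett, Some fixed point results in
$\ell^1$ and $c_0$. Nonlinear Anal. 39 (2000), 929--936.

\bibitem{vD82} D. van Dulst, Equivalent norms and the fixed point property for
nonexpansive mappings. J. London Math. Soc. 25 (1982), 139--144.

\bibitem{GK72} K. Goebel, W.A. Kirk, A fixed point theorem for asymptotically
nonexpansive mappings. Proc. Amer. Math. Soc. 35 (1972), 171--174.

\bibitem{JM92} A. Jim\'enez-Melado, Stability of weak normal structure in James quasi
reflexive space. Bull. Austral. Math. Soc. 46 (1992), 367--372.

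\bibitem{Kal07} N.J. Kalton, Coarse and uniform embeddings into reflexive spaces.
Q. J. Math. 58 (2007), 393--414.

\bibitem{KimXu00} T.H. Kim, H.K. Xu, Remarks on asymptotically nonexpansive mappings.
Nonlinear Anal. 41 (2000), 405--415.

\bibitem{Kirk65} W.A. Kirk, A fixed point theorem for mappings which do not increase
distances. Amer. Math. Monthly 72 (1965), 1004--1006.

\bibitem{Kirk74} W.A. Kirk, Fixed point theorems for non-Lipschitzian mappings of
asymptotically nonexpansive type. Israel J. Math. 17 (1974), 339--346.

\bibitem{KirkXu08} W.A. Kirk, H.K. Xu, Asymptotic pointwise contractions. Nonlinear
Anal. 69 (2008), 4706--4712.

\bibitem{Klee55} V.L. Klee, Some topological properties of convex sets. Trans. Amer.
Math. Soc. 78 (1955), 30--45.

\bibitem{KL10} U. Kohlenbach, L. Leu\c stean, Asymptotically nonexpansive mappings in
uniformly convex hyperbolic spaces. J. Eur. Math. Soc. 12 (2010), 71--92.

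\bibitem{LiSims02} G. Li, B. Sims, Fixed point theorems for mappings of asymptotically
nonexpansive type. Nonlinear Anal. 50 (2002), 1085--1091.

\bibitem{LTX95} P.K. Lin, K.K. Tan, H.K. Xu, Demiclosedness principle and asymptotic
behavior for asymptotically nonexpansive mappings. Nonlinear Anal. 24 (1995), 929--946.

\bibitem{OAI26} OpenAI, Fixed points of nonexpansive maps in reflexive Banach spaces.
Preprint, September 2026, github.com/openai/math.

\bibitem{Tao07} T. Tao, Soft analysis, hard analysis, and the finite convergence
principle. Essay posted May 23, 2007, terrytao.wordpress.com.

\bibitem{Tin86} D. Tingley, An asymptotically nonexpansive commutative semigroup with
no fixed points. Proc. Amer. Math. Soc. 97 (1986), 107--113.

\bibitem{Wis12} A. Wi\'snicki, The super fixed point property for asymptotically
nonexpansive mappings. Fund. Math. 217 (2012), 265--277; arXiv:1203.6635.

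\bibitem{Xu91} H.K. Xu, Existence and convergence for fixed points of mappings of
asymptotically nonexpansive type. Nonlinear Anal. 16 (1991), 1139--1146.

\bibitem{Ziz71} V. Zizler, On some rotundity and smoothness properties of Banach
spaces. Dissertationes Math. 87 (1971).

\end{thebibliography}
\end{document}
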